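\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{que}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MIN}{\mathsf{MIN}}
\newcommand{\FIB}{\mathsf{FIB}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On the size of sets with many cyclotomic divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\MIN(S)$ be the least size of a nonempty set of nonnegative integers whose mask polynomial is divisible by the cyclotomic polynomial $\Phi_s$ for every $s\in S$. Kiss, \L aba, Marshall and Somlai asked how small this number can be, and showed that it may be less than the bound $\FIB(S)$ given by fibered sets. We prove an entropy inequality for vanishing sums of roots of unity and deduce that $\MIN(S)\ge\FIB(S)^{2/K^2}$ if the elements of $S$ are composed of $K\ge2$ primes. For two primes this says $\MIN(S)\ge\sqrt{\FIB(S)}$, and we show that the exponent $1/2$ is best possible for every pair of primes. Further, for every finite set of at least two primes we determine the exact exponential rate at which cyclotomic divisors on pairwise different scales force a set to grow.
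\end{abstract}

\section{Introduction}

This article is about the number of elements a set of integers must have if its mask polynomial vanishes at roots of unity of many prescribed orders. Conditions of this kind describe tiles of the integers \cite{CM} and spectral subsets of cyclic groups, and they govern estimates for the Favard length of product Cantor sets \cite{BLV,LM}.

For a single order the answer is given by a theorem of Lam and Leung \cite{LL}. The problem for several orders was taken up by \L aba and Marshall \cite{LM}, and it was posed in general by Kiss, \L aba, Marshall and Somlai \cite{KLMS}. The obvious examples are built from regular polygons of prime order and are called fibered. They are optimal in several special cases, but not always \cite{KLMS}. It remained open how much can be gained by using other sets.

Our main contribution is a lower bound which holds for every family of orders, together with a construction which shows that it is sharp. If two primes are involved, then a set can be about as small as the square root of the smallest fibered example, and no smaller (see Theorem \ref{thmtwo}). For any fixed number of primes the two sizes are polynomially related (see Theorem \ref{thmmany}). We also find the best constant $\gamma$ such that $m$ divisors on pairwise different scales, with orders composed of given primes, force $\gamma^m$ elements (see Theorem \ref{thmindep}).

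\medskip

\textbf{Structure of the paper.} In Section \ref{secproblem} we describe the problem and the earlier work, state the results, and derive them from two theorems on fractional covers. The first of these is the lower bound, which is proved in Section \ref{secentropy}. The second is the construction. Section \ref{secreduction} reduces it to a question about polynomials in two variables, Section \ref{seclemmas} contains the lemmas on these polynomials, and Section \ref{secproof} completes the proof. The Appendix contains a proof of the known rounding lemma that we use.

\section{Cyclotomic divisors and covers}\label{secproblem}

\subsection{The minimal size problem}

The \emph{mask polynomial} of a finite set $A$ of nonnegative integers is $A(X)=\sum_{a\in A}X^a$. We write $\Phi_s$ for the $s$th cyclotomic polynomial, and $\log$ for the natural logarithm.

\begin{de}
Let $P$ be a finite set of primes. A \emph{$P$-family} is a nonempty finite set $S$ of integers greater than $1$, all of whose prime factors lie in $P$. We put
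\[
\MIN(S)=\min\{|A| : A\ne\emptyset,\ \Phi_s(X)\mid A(X)\text{ for every }s\in S\}.
\]
A prime power $p^\alpha$ with $\alpha\ge1$ is a \emph{component} of $s$ if $p^\alpha\mid s$ and $p^{\alpha+1}\nmid s$. In this case we write $p^\alpha\parallel s$.
\end{de}

The following is the central question of \cite{KLMS}.

\begin{que}
How small can $\MIN(S)$ be?
\end{que}

\textbf{One divisor.} Lam and Leung \cite{LL} proved that if $\Phi_s\mid A$, then $|A|$ is a nonnegative integer combination of the primes dividing $s$. Hence $\MIN(\{s\})$ is the least prime factor of $s$. The corresponding problem for the degree, instead of the number of terms, was solved recently by Tan and Zhang \cite{TZ}.

\medskip

\textbf{Several divisors.} Since $\Phi_{p^\alpha}(1)=p$, each divisor of prime power order contributes a prime factor to $|A|$. For all other $s>1$ we have $\Phi_s(1)=1$, and this argument gives nothing. In fact, if $p$ and $q$ are different primes, then $\Phi_p(X^{q^j})$ has only $p$ terms and is divisible by $\Phi_{pq^\beta}$ for all $0\le\beta\le j$. These orders have the component $p$ in common, which leads to the next notion.

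\begin{de}
A set $\cC$ of prime powers is a \emph{cover} of $S$ if it contains a component of each $s\in S$. We put
\[
\FIB(S)=\min\Big\{\prod_{p^\alpha\in\cC}p \ :\ \cC\text{ is a cover of }S\Big\}.
\]
The family $S$ is \emph{independent} if no two of its elements have a common component.
\end{de}

A set $A$ is \emph{fibered} on the scale $s$ if $\Phi_p(X^{s/p})\mid A(X)$ for some prime $p\mid s$. This implies $\Phi_s\mid A$. It is shown in \cite[Section 3]{KLMS} that $\FIB(S)$ is the least size of a nonempty set which is fibered on every scale $s\in S$. Therefore
\begin{equation}\label{equpper}
\MIN(S)\le\FIB(S).
\end{equation}

\L aba and Marshall \cite[Theorem 1.2]{LM} proved a bound which gives $|A|\ge\FIB(S)$ for a $\{p,q\}$-family, under the additional assumption that $q\nmid|A|$. They pointed out that they had no matching lower bound for three or more primes. Kiss, \L aba, Marshall and Somlai \cite{KLMS} proved equality in \eqref{equpper} for $\{p,q\}$-families with at most three elements and for some families of special shape. They also constructed families, even with two primes, for which the inequality is strict. To our knowledge, no bound of the form $\MIN(S)\ge\FIB(S)^c$ with $c>0$ was known for all $\{p,q\}$-families.

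We prove such a bound with the best possible exponent.

\begin{Thm}\label{thmtwo}
Let $p$ and $q$ be different primes. Every $\{p,q\}$-family $S$ satisfies
\[
\FIB(S)^{1/2}\le\MIN(S)\le\FIB(S).
\]
For every $\varepsilon>0$ there is a $\{p,q\}$-family with $\MIN(S)\le\FIB(S)^{1/2+\varepsilon}$.
\end{Thm}

This is the case $K=2$ of the following statement.

\begin{Thm}\label{thmmany}
Let $P$ be a set of $K\ge2$ primes.
\begin{enumerate}[(a)]
\item Every $P$-family satisfies $\MIN(S)\ge\FIB(S)^{2/K^2}$. If each element of $S$ has at most $r$ different prime factors, then also $\MIN(S)\ge\FIB(S)^{1/(rK)}$.
\item For every $\varepsilon>0$ there is a $P$-family with $\MIN(S)\le\FIB(S)^{1/K+\varepsilon}$, in which each element has two different prime factors.
\end{enumerate}
\end{Thm}

For independent families we obtain the exact rate of growth for every $P$.

\begin{Thm}\label{thmindep}
Let $P$ be a finite set of at least two primes, and define $\gamma=\gamma_P$ by
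\[
\frac1{\log\gamma}=\sum_{p\in P}\frac1{\log p}.
\]
Every independent $P$-family with $m$ elements satisfies $\MIN(S)\ge\gamma^m$. For every $m\ge2$ there is such a family with $\MIN(S)\le\gamma^{\,m+O_P(\sqrt{m\log m})}$.
\end{Thm}

For example, $m$ independent divisors of orders $2^\alpha3^\beta$ force $(1.529\ldots)^m$ elements, and the base cannot be increased. A fibered set with the same divisors has at least $2^m$ elements.

\subsection{Fractional covers}

The lower bounds come from the linear relaxation of the covering problem.

\begin{de}
A \emph{fractional cover} of $S$ is a nonnegative function $w$ on the components of the elements of $S$ such that
\[
\sum_{p^\alpha\parallel s}w(p^\alpha)\ge1\qquad\text{for every }s\in S.
\]
We denote by $\FIB^*(S)$ the minimum of $\prod_{p^\alpha}p^{\,w(p^\alpha)}$ over all fractional covers of $S$.
\end{de}

Clearly $\FIB^*(S)\le\FIB(S)$. The first inequality of the next lemma is the weighted form of a theorem of Lov\'asz \cite{Lov} on covers of multipartite hypergraphs, see also Aharoni, Holzman and Krivelevich \cite{AHK}. The second one is standard. Both are proved in the Appendix.

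\begin{lem}\label{lemround}
Let $S$ be a $P$-family, where $|P|=K\ge2$. Then $\FIB(S)\le\FIB^*(S)^{K/2}$. If each element of $S$ has at most $r$ different prime factors, then $\FIB(S)\le\FIB^*(S)^r$.
\end{lem}

\subsection{Connection of the problems}

The results above follow from two theorems. The first says that a polynomial with few terms produces a cheap fractional cover of the orders of its cyclotomic divisors.

\begin{Thm}\label{thmlower}
Let $A(X)$ be a polynomial with nonnegative real coefficients and exactly $N\ge1$ nonzero terms. Let $S$ be a $P$-family, and assume that $\Phi_s\mid A$ for all $s\in S$. Then $S$ has a fractional cover $w$ such that
\begin{equation}\label{eqbudget}
\sum_\alpha w(p^\alpha)\le\frac{\log N}{\log p}\qquad\text{for every }p\in P.
\end{equation}
In particular, $\MIN(S)\ge\FIB^*(S)^{1/|P|}$.
\end{Thm}

The second says that the bounds \eqref{eqbudget} can be asymptotically attained for all the primes at the same time.

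\begin{Thm}\label{thmconstr}
Let $P$ be a finite set of at least two primes and let $d\ge1$ be an integer. There is a constant $C=C(P,d)$ with the following property. Let $N$ be a sufficiently large multiple of $\prod_{p\in P}p^d$, and put
\[
T=N\exp\big(-C\sqrt{\log N\log\log N}\big),\qquad m_p=\Big\lfloor\frac{\log T}{\log p}\Big\rfloor .
\]
Then there are a set $A$ with exactly $N$ elements and a $P$-family $S$, each element of which has two different prime factors, such that $\Phi_s\mid A$ for all $s\in S$ and the following hold.
\begin{enumerate}[(a)]
\item If $d=1$, then $S$ is independent and $|S|=\sum_{p\in P}m_p$.
\item If $2^d\ge\max P$, then $\FIB(S)=\FIB^*(S)=\prod_{p\in P}p^{m_p}$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorems \ref{thmtwo}, \ref{thmmany} and \ref{thmindep}]
Theorem \ref{thmlower} and Lemma \ref{lemround} give Theorem \ref{thmmany}(a). The family of Theorem \ref{thmconstr}(b) has $\MIN(S)\le N$ and
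\[
\FIB(S)\ge T^K\Big/\prod_{p\in P}p=N^{K-o(1)}\qquad(N\to\infty),
\]
which gives Theorem \ref{thmmany}(b). Theorem \ref{thmtwo} follows by taking $K=2$ and using \eqref{equpper}.

Now let $S$ be independent with $m$ elements, let $N=\MIN(S)$, and take $w$ from Theorem \ref{thmlower}. Each component belongs to only one element of $S$, so
\[
m\le\sum_{s\in S}\sum_{p^\alpha\parallel s}w(p^\alpha)=\sum_{p\in P}\sum_\alpha w(p^\alpha)\le\frac{\log N}{\log\gamma}.
\]
Conversely, the family of Theorem \ref{thmconstr}(a) has at least $\log T/\log\gamma-|P|$ elements. For large $m$, this number is at least $m$ for a suitable multiple $N$ of $\prod_{p\in P}p$ with $\log N=m\log\gamma+O_P(\sqrt{m\log m})$. We keep $m$ elements of this family. The finitely many remaining values of $m$ only affect the implied constant.
\end{proof}

\begin{rem}
The same computation shows that the exponent $1/|P|$ in Theorem \ref{thmlower} is best possible for every $P$ with $|P|\ge2$. For $K\ge3$ we do not know the best exponent with $\FIB$ in place of $\FIB^*$. By Theorem \ref{thmmany} it lies between $2/K^2$ and $1/K$.
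\end{rem}

\section{An entropy inequality for vanishing sums}\label{secentropy}

In this section we prove Theorem \ref{thmlower}. Write $A(X)=\sum_a c_aX^a$, and let $\ra$ be the random integer which takes the value $a$ with probability $c_a/A(1)$. Then $\Phi_s\mid A$ means that $\E\,\zeta^{\ra}=0$ for every primitive $s$th root of unity $\zeta$.

We denote Shannon entropy by $H$. We only use its concavity, the chain rule, and the fact that a random variable with at most $N$ values has entropy at most $\log N$, see \cite[Chapter 2]{CT}.

\begin{de}
A function $\psi:\Z\to[-1,1]$ is \emph{$p^\alpha$-balanced} if it is periodic modulo $p^\alpha$ and $\sum_{k=0}^{p-1}\psi(n+kp^{\alpha-1})=0$ for every $n\in\Z$.
\end{de}

If each $\psi_p$ below is the difference of the characteristic functions of two residue classes, then \eqref{eqcuboid} is the cuboid rule of Steinberger \cite[Section 3]{St} and of Kiss, Malikiosis, Somlai and Vizer \cite[Section 3]{KMSV}. We need it for balanced functions which are close to $1$ on most of the mass.

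\begin{lem}\label{lemcuboid}
Assume that $\Phi_s\mid A$, where $s>1$. For each $p^\alpha\parallel s$ let $\psi_p$ be a $p^\alpha$-balanced function. Then
\begin{equation}\label{eqcuboid}
\E\prod_{p\mid s}\psi_p(\ra)=0,
\end{equation}
and consequently
\begin{equation}\label{eqlinear}
\sum_{p\mid s}\E\big(1-\psi_p(\ra)\big)\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Let $\omega$ be a root of unity with $\omega^{p^{\alpha-1}}=1$. The character $n\mapsto\omega^n$ is constant on the classes modulo $p^{\alpha-1}$, so it is orthogonal to $\psi_p$ on $\Z/p^\alpha\Z$. Thus $\psi_p$ is a linear combination of the functions $n\mapsto\omega^n$ with $\omega$ of order exactly $p^\alpha$. Hence $\prod_{p\mid s}\psi_p$ is a linear combination of the functions $n\mapsto\zeta^n$ with $\zeta$ of order exactly $s$, and \eqref{eqcuboid} follows.

For $x,y\in[-1,1]$ we have $1-xy=(1-x)+x(1-y)\le(1-x)+(1-y)$. By induction,
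\[
1-\prod_{p\mid s}\psi_p(\ra)\le\sum_{p\mid s}\big(1-\psi_p(\ra)\big).
\]
Taking expectations gives \eqref{eqlinear}.
\end{proof}

The next lemma shows that such balanced functions exist when the entropy is small. For $1\le i\le p$ let $\sigma(i)\in\{1,0,-1\}$ be the sign of $p+1-2i$. Note that $\sum_{i=1}^p\sigma(i)=0$.

\begin{lem}\label{lemsign}
Let $p$ be a prime and let $\pi=(\pi_1,\dots,\pi_p)$ be a probability vector with $\pi_1\ge\dots\ge\pi_p$. Then
\[
1-\sum_{i=1}^p\pi_i\sigma(i)\le\frac{H(\pi)}{\log p}.
\]
\end{lem}

\begin{proof}
The vector $\pi$ is a convex combination of the uniform distributions on $\{1,\dots,k\}$, $1\le k\le p$, with weights $k(\pi_k-\pi_{k+1})$, where $\pi_{p+1}=0$. The left-hand side is affine in $\pi$ and the right-hand side is concave, so it is enough to consider these distributions. Since $\sum_{i\le k}\sigma(i)=\min(k,p-k)$, we have to show that
\[
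\max\Big(0,\,2-\frac pk\Big)\le\frac{\log k}{\log p}.
\]
For $p=2$ equality holds for both $k=1$ and $k=2$. For $p\ge3$ we have $\log p>1$, and therefore
\[
1-\frac{\log k}{\log p}=\frac{\log(p/k)}{\log p}\le\log\frac pk\le\frac pk-1. \qedhere
\]
\end{proof}

For every prime power we define
\begin{equation}\label{eqw}
w(p^\alpha)=\frac{H(\ra\bmod p^\alpha\mid\ra\bmod p^{\alpha-1})}{\log p}.
\end{equation}
This is the normalized entropy of the $\alpha$th digit of $\ra$ in base $p$, given the previous digits.

\begin{prop}\label{propentropy}
If $s>1$ and $\Phi_s\mid A$, then $\sum_{p^\alpha\parallel s}w(p^\alpha)\ge1$.
\end{prop}

\begin{proof}
Let $p^\alpha\parallel s$. Each residue class modulo $p^{\alpha-1}$ splits into $p$ classes modulo $p^\alpha$. List these in nonincreasing order of their probability of containing $\ra$, and let $\psi_p$ take the value $\sigma(i)$ on the $i$th one. The function $\psi_p$ is $p^\alpha$-balanced.

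We apply Lemma \ref{lemsign} to the conditional distribution of $\ra\bmod p^\alpha$ in each class modulo $p^{\alpha-1}$ of positive probability. Averaging over these classes gives $\E(1-\psi_p(\ra))\le w(p^\alpha)$. The statement now follows from \eqref{eqlinear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlower}]
By Proposition \ref{propentropy}, the function \eqref{eqw} is a fractional cover of $S$. By the chain rule, for every $n\ge1$ we have
\[
\sum_{\alpha=1}^n w(p^\alpha)\log p=H(\ra\bmod p^n)\le\log N,
\]
since $\ra$ takes only $N$ values. This is \eqref{eqbudget}. Summing over $p\in P$ we get $\FIB^*(S)\le N^{|P|}$.
\end{proof}

\section{Reduction (to two primes)}\label{secreduction}

We turn to Theorem \ref{thmconstr}, and we fix $d\ge1$ for the rest of the proof. We will first prescribe the low digits of the elements of $A$ in all the bases $p\in P$, and then choose the high digits separately for each base. Combining separate choices by the Chinese Remainder Theorem is the recombination idea of \cite[Section 8]{KLMS}. In our case each order in $S$ joins a high digit in one base to a low digit in another base.

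\begin{de}\label{detest}
Let $p\ne q$ be primes and let $m\ge1$. For $1\le t\le m$, a \emph{test point of type $t$} is a pair $(\xi,\eta)$ of roots of unity, where $\xi$ has order $p^t$ and $\eta$ has order $q^j$ for some $j$ with
\[
d(m-t)<j\le d(m-t+1).
\]
A polynomial $B(y)$ is \emph{$(p,q,m)$-liftable} if there is a polynomial $\Lambda(x,y)$ with nonnegative integer coefficients and of degree less than $p^m$ in $x$, which vanishes at all the test points and satisfies $\Lambda(1,y)=B(y)$.
\end{de}

Arrange the primes of $P$ in a cycle, and let $p^+$ be the successor of $p$. Then $p\mapsto p^+$ is a permutation of $P$ without fixed points. Given positive integers $m_p$ $(p\in P)$ and an integer $L\ge d\max_p m_p$, we put
\begin{equation}\label{eqS}
S=\big\{p^{L+t}(p^+)^j \ :\ p\in P,\ \ 1\le t\le m_p,\ \ d(m_p-t)<j\le d(m_p-t+1)\big\}.
\end{equation}

\begin{lem}\label{lemS}
The family \eqref{eqS} has properties (a) and (b) of Theorem \ref{thmconstr}.
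\end{lem}

\begin{proof}
Consider the graph whose vertices are the components and whose edges are the elements of $S$. The components $p^{L+t}$ have exponent greater than $L$. The components $(p^+)^j$ have exponent at most $L$, and each of them determines $p$ and $t$. So the graph is a disjoint union of stars with centers $p^{L+t}$, each having $d$ leaves. This proves (a).

The centers form a cover, so $\FIB(S)\le\prod_p p^{m_p}$. Let $w$ be a fractional cover and put $x=\min(1,w(p^{L+t}))$. Each leaf of this star has weight at least $1-x$. If $2^d\ge\max P$, then the contribution of the star to the product defining $\FIB^*(S)$ is at least $p^x(p^+)^{d(1-x)}\ge p$. Hence $\FIB^*(S)\ge\prod_p p^{m_p}$, which proves (b).
\end{proof}

\begin{prop}\label{propreduction}
For each $p\in P$ let $E_p\subseteq\{0,1,\dots,(p^+)^L-1\}$ be a set containing $0$, with mask polynomial $G_p(y)$. Let $c\ge1$ and $\rho\ge0$ be integers. Assume that both $cG_p$ and $cG_p+\rho$ are $(p,p^+,m_p)$-liftable for every $p\in P$. Then there is a set $A$ with
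\[
|A|=c\prod_{p\in P}|E_p|+\rho
\]
such that $\Phi_s\mid A$ for every $s$ in the family \eqref{eqS}.
\end{prop}

\begin{proof}
A \emph{label} is a vector $z=(z_p)_{p\in P}$ with $z_{p^+}\in E_p$ for all $p$. Take $c$ objects with each label, and $\rho$ further objects with the label $0$.

Fix $p\in P$ and write $q=p^+$. Divide the objects into groups, putting two objects in the same group if their labels agree in every coordinate except possibly $z_q$. The sum of $y^{z_q}$ over a group is $cG_p(y)$ or $cG_p(y)+\rho$. Let $\Lambda(x,y)=\sum_{a,e}h(a,e)x^ay^e$ be a lift of this polynomial as in Definition \ref{detest}. The group has exactly $\sum_a h(a,e)$ objects with $z_q=e$, and for each $a$ we give the value $x_p=a$ to $h(a,e)$ of them. Then
\begin{equation}\label{eqgroup}
\sum_{\text{objects of the group}}x^{x_p}y^{z_q}=\Lambda(x,y).
\end{equation}
We do this for every group and every $p\in P$. The labels are never changed, so the choices made for different primes do not interfere.

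By the Chinese Remainder Theorem, we can assign to each object a nonnegative integer $a$ with
\[
a\equiv z_p+p^Lx_p\pmod{p^{L+m_p}}\qquad\text{for all }p\in P.
\]
There are infinitely many choices for each object, so we may take these integers to be distinct. Let $A$ be the set that they form.

Let $s=p^{L+t}q^j\in S$, where $q=p^+$, and let $\zeta$ have order $s$. Write $\zeta=\omega\eta$, where $\omega$ has order $p^{L+t}$ and $\eta$ has order $q^j$, and put $\xi=\omega^{p^L}$. Then $(\xi,\eta)$ is a test point of type $t$ for $(p,q,m_p)$. Since $j\le L$, we have
\[
\zeta^a=\omega^{z_p}\,\xi^{x_p}\,\eta^{z_q}.
\]
The coordinate $z_p$ is constant on each group formed for $p$. By \eqref{eqgroup}, such a group contributes $\omega^{z_p}\Lambda(\xi,\eta)=0$ to $A(\zeta)$. Thus $\Phi_s\mid A$.
\end{proof}

If $p^m\mid c$, then $cG$ is liftable for every mask polynomial $G$, since one can distribute the exponent of $x$ uniformly. But a common multiple of the numbers $p^{m_p}$ is as large as the fibered bound. We will choose $G$ so that it is enough for $c$ to be somewhat larger than $p^m$ and divisible by a much smaller power of $p$.

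\section{Preliminary lemmas}\label{seclemmas}

Fix $p$, $q$ and $m$ as in Definition \ref{detest}, and put $b=q^d$. For a polynomial $F$, let $\|F\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. For $1\le t\le m$ we define
\[
f_t(x)=\frac1p\sum_{a=0}^{p-1}x^{ap^{t-1}},\qquad g_t(y)=\frac1b\sum_{e=0}^{b-1}y^{eb^{m-t}}.
\]
We have $f_t(1)=g_t(1)=\|f_t\|=\|g_t\|=1$. If $(\xi,\eta)$ is a test point of type $t$, then $\xi^{p^{t-1}}$ has order $p$, and $\eta^{b^{m-t}}$ is a $b$th root of unity different from $1$. Therefore
\begin{equation}\label{eqvalues}
f_t(\xi)=g_t(\eta)=0,\qquad f_{t'}(\xi)=1\ \text{ for }t'>t,\qquad \eta^{b^{m-t'}}=g_{t'}(\eta)=1\ \text{ for }t'<t.
\end{equation}
For a nonempty set $I\subseteq\{1,\dots,m\}$ of consecutive integers we put
\[
R_I(x,y)=1-\sum_{t\in I}\big(1-f_t(x)\big)\big(1-g_t(y)\big).
\]

\begin{lem}\label{lemR}
At a test point of type $t$, the value of $R_I$ is $0$ if $t\in I$ and $1$ if $t\notin I$. Further, $R_I(1,y)=1$, $\|R_I-1\|\le4|I|$, and $pbR_I$ has integer coefficients.
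\end{lem}

\begin{proof}
By \eqref{eqvalues}, the product $(1-f_{t'}(\xi))(1-g_{t'}(\eta))$ equals $1$ for $t'=t$ and $0$ for $t'\ne t$. The other statements are immediate from the definition.
\end{proof}

\begin{rem}
Take $d=1$ and $I=\{1,\dots,m\}$. The integer polynomial $pqR_I(X^{q^m},X^{p^m})$ has at most $pqm+1$ terms and takes the value $pq$ at $X=1$. It is divisible by $\Phi_s$ for the $m$ independent orders $s=p^tq^{m+1-t}$. So Theorem \ref{thmlower} is false without nonnegativity, even if $A(1)\ne0$.
\end{rem}

Let $\ell\ge1$ be an integer. Split $\{1,\dots,m\}$ into $J=\lceil m/\ell\rceil$ nonempty intervals $I_1,\dots,I_J$ of at most $\ell$ elements each, listed from left to right. Define
\[
U_k(y)=1+\sum_{t\in I_k}\sum_{e=1}^{b-1}y^{eb^{m-t}},\qquad u_k=U_k(1),\qquad G(y)=\prod_{k=1}^JU_k(y).
\]
Different factors $U_k$ use different digits of the exponent in base $b$. Hence $G$ is the mask polynomial of a set $E\subseteq\{0,\dots,b^m-1\}$, namely of those numbers which have at most one nonzero digit in each of the $J$ blocks. We have $0\in E$ and
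\begin{equation}\label{eqE}
|E|=\prod_{k=1}^Ju_k\le(\ell b)^J.
\end{equation}
We call a polynomial \emph{admissible} if all of its monomials are of the form $x^ay^e$ with $0\le a<p^m$ and $e\in E$. Every $R_I$ is admissible.

The next lemma gives a lift of $G$ with signed coefficients. The blocks are corrected by adding one term for each of them, so their denominators do not multiply.

\begin{lem}\label{lemZ}
There is an admissible polynomial $Z\in\Q[x,y]$ which vanishes at all the test points, such that $Z(1,y)=G(y)$, $\|Z\|\le9m|E|$, and $p^\ell bZ$ has integer coefficients.
\end{lem}

\begin{proof}
Put
\[
F_k(x)=\prod_{t\in I_k}f_t(x),\qquad V_k(y)=\prod_{i<k}u_i\prod_{i>k}U_i(y),
\]
and define
\[
W_k=V_k\cdot\Big((F_k-1)(U_k-u_k)+u_k(R_{I_k}-1)\Big),\qquad Z=G+\sum_{k=1}^JW_k.
\]
Every power of $y$ occurring in the large bracket also occurs in $U_k$, and the bracket has degree less than $p^m$ in $x$. So $W_k$ is admissible. The bracket vanishes for $x=1$, which gives $Z(1,y)=G(y)$. The denominators of $F_k$ divide $p^\ell$ and those of $R_{I_k}$ divide $pb$, so $p^\ell bZ$ has integer coefficients. Since $\|V_k\|=|E|/u_k$, we have
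\[
\|W_k\|\le\frac{|E|}{u_k}\big(2\cdot2u_k+4|I_k|u_k\big)\le8|I_k|\,|E|,
\]
and therefore $\|Z\|\le(8m+1)|E|\le9m|E|$.

Let $(\xi,\eta)$ be a test point of type $t\in I_k$. We evaluate each $W_i$ at this point, using \eqref{eqvalues} and Lemma \ref{lemR}.
\begin{itemize}
\item If $i>k$, then $F_i(\xi)=1$ and $R_{I_i}(\xi,\eta)=1$, so $W_i(\xi,\eta)=0$.
\item If $i<k$, then $U_i(\eta)=u_i$ and $R_{I_i}(\xi,\eta)=1$, so $W_i(\xi,\eta)=0$.
\item For $i=k$ we have $F_k(\xi)=R_{I_k}(\xi,\eta)=0$, so $W_k(\xi,\eta)=-V_k(\eta)U_k(\eta)$.
\end{itemize}
Since $U_i(\eta)=u_i$ for $i<k$, the last value equals $-G(\eta)$. Thus $Z(\xi,\eta)=0$.
\end{proof}

\section{Proof of Theorem \ref{thmconstr}}\label{secproof}

We first remove the negative coefficients, keeping the notation of Section \ref{seclemmas}. The point is to spread the copies of $Z$ over different powers of $x$, so that a uniform term absorbs their negative coefficients.

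\begin{prop}\label{proplift}
Put $Q=p^\ell b$. Let $c\ge1$ and $\rho\ge0$ be integers such that $Q\mid c$, $pb\mid\rho$ and
\begin{equation}\label{eqlarge}
c\ge p^m\big(10mQ|E|+5m\rho\big).
\end{equation}
Then $cG+\rho$ is $(p,q,m)$-liftable.
\end{prop}

\begin{proof}
Write $c/Q=\lambda p^m+\kappa$ with integers $\lambda\ge0$ and $0\le\kappa<p^m$. Let $R=R_{\{1,\dots,m\}}$. We obtain $\Lambda$ from
\begin{equation}\label{eqLambda}
Q\lambda\Big(\sum_{0\le a<p^m}x^a\Big)G(y)+Q\Big(\sum_{0\le a<\kappa}x^a\Big)Z(x,y)+\rho R(x,y)
\end{equation}
by reducing the exponents of $x$ modulo $p^m$. This reduction does not change the values at the test points or at $x=1$.

By Lemmas \ref{lemR} and \ref{lemZ}, the polynomial $\Lambda$ is admissible and has integer coefficients. Each of the three terms in \eqref{eqLambda} vanishes at every test point $(\xi,\eta)$; for the first term this holds because $\xi^{p^m}=1$ and $\xi\ne1$. Moreover,
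\[
\Lambda(1,y)=Q(\lambda p^m+\kappa)G(y)+\rho=cG(y)+\rho.
\]

It remains to check the sign of the coefficient of $x^ay^e$, where $0\le a<p^m$ and $e\in E$. The first term contributes $Q\lambda$. In the second term, each monomial of $Z$ is moved to $x^ay^e$ by at most one of the $\kappa$ shifts, so this term contributes at least $-Q\|Z\|\ge-9mQ|E|$. The third term contributes at least $-\rho\|R\|\ge-5m\rho$. By \eqref{eqlarge},
\[
Q\lambda>\frac c{p^m}-Q\ge9mQ|E|+5m\rho.
\]
Hence all the coefficients of $\Lambda$ are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconstr}]
Let $N$ be a large multiple of $\prod_{p\in P}p^d$. We put
\[
n=\lfloor\log_2N\rfloor,\qquad \ell=\big\lceil\sqrt{n\log n}\,\big\rceil,\qquad L=dn,
\]
and
\[
Q_0=\prod_{p\in P}p^{\ell+d},\qquad \Gamma_0=\prod_{p\in P}(\ell p^d)^{n/\ell+1}.
\]
Both $\log Q_0$ and $\log\Gamma_0$ are $O_{P,d}(\sqrt{n\log n})$. So there is a constant $C=C(P,d)>0$ such that the number $T$ in the theorem satisfies
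\begin{equation}\label{eqT}
N\ge16\,nTQ_0\Gamma_0^2
\end{equation}
for all large $N$. For large $N$ we also have $\max P\le T\le N$. Therefore $1\le m_p\le n$ and $p^{m_p}\le T$ for every $p\in P$. Let $S$ be the family \eqref{eqS}. By Lemma \ref{lemS}, we only have to find the set $A$.

For each $p\in P$ let $E_p$ and $G_p$ be the set $E$ and the polynomial $G$ of Section \ref{seclemmas}, taken with $q=p^+$, $m=m_p$ and the above $\ell$. The elements of $E_p$ are less than $(p^+)^{dm_p}\le(p^+)^L$. By \eqref{eqE}, the product $\Gamma=\prod_{p\in P}|E_p|$ is at most $\Gamma_0$. Define
\[
c=Q_0\Big\lfloor\frac N{Q_0\Gamma}\Big\rfloor,\qquad \rho=N-c\Gamma,
\]
so that $0\le\rho<Q_0\Gamma$.

We check the assumptions of Proposition \ref{proplift} for a given $p$. The number $Q=p^\ell(p^+)^d$ divides $Q_0$, hence it divides $c$. Both $N$ and $c$ are multiples of the $d$th power of every prime in $P$, so $p(p^+)^d$ divides $\rho$. Finally, \eqref{eqT} gives
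\[
c>\frac N\Gamma-Q_0\ge15\,nTQ_0\Gamma\ge p^{m_p}\big(10m_pQ|E_p|+5m_p\rho\big).
\]
The assumptions also hold with $0$ in place of $\rho$. Thus $cG_p$ and $cG_p+\rho$ are $(p,p^+,m_p)$-liftable for every $p\in P$. Proposition \ref{propreduction} gives a set $A$ with $c\Gamma+\rho=N$ elements such that $\Phi_s\mid A$ for all $s\in S$.
\end{proof}

\section{Appendix}

For completeness we include the known threshold argument for Lemma \ref{lemround}, see \cite{Lov,AHK}.

\begin{proof}[Proof of Lemma \ref{lemround}]
Let $w$ be a fractional cover attaining $\FIB^*(S)$. If each element of $S$ has at most $r$ components, then the components with $w\ge1/r$ form a cover. This gives $\FIB(S)\le\FIB^*(S)^r$.

For the other inequality we need random variables $\theta_p$ $(p\in P)$, each uniformly distributed on $[0,2/K]$, with $\sum_p\theta_p=1$. Let $U$ be uniformly distributed on $[0,1)$, and let $U'$ be the fractional part of $U+1/2$. The pair $(U,1-U)$ and the triple $(U,U',3/2-U-U')$ have sums $1$ and $3/2$, respectively. All of their entries are uniformly distributed on $[0,1]$. Indeed, the last entry is $1-2U$ for $U<1/2$ and $2-2U$ otherwise. Split $P$ into pairs and at most one triple, and assign these variables, multiplied by $2/K$, to the primes.

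Let $\cC$ consist of the components $p^\alpha$ with $w(p^\alpha)\ge\theta_p$. If some $s\in S$ had no component in $\cC$, then we would have
\[
\sum_{p^\alpha\parallel s}w(p^\alpha)<\sum_{p\mid s}\theta_p\le1,
\]
which is impossible. So $\cC$ is always a cover. A component $p^\alpha$ lies in $\cC$ with probability at most $Kw(p^\alpha)/2$, hence
\[
\log\FIB(S)\le\E\sum_{p^\alpha\in\cC}\log p\le\frac K2\log\FIB^*(S). \qedhere
\]
\end{proof}

\end{document}
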